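# A short elementary solution of the mixed orbit problem in the free group of rank two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Silva and Weil proved that one can decide whether the automorphic orbit of an element of $F_2$ meets a given finitely generated subgroup or, more generally, a given rational subset. For subgroups, they also allowed the automorphism to be restricted to a rational set of invertible substitutions. We give one short proof of both results, using neither equations in free groups nor Stallings foldings. The reduced images of a word under positive automorphisms are assembled without cancellation from the images of finitely many pieces, and a finite automaton can follow these pieces.

## 1. Introduction

Let $F$ be the free group on $a,b$, and let $\Lambda$ be its group of inner automorphisms. Automorphisms are composed from right to left. Put $\Sigma=\{\alpha,\tau,\rho\}$, where

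$$\alpha:(a,b)\mapsto(a,ba),\qquad \tau:(a,b)\mapsto(b,a),\qquad \rho:(a,b)\mapsto(b^{-1},a^{-1}).$$

A word in $\Sigma^*$ also denotes the corresponding automorphism. For example, $\beta=\tau\rho\alpha\tau\rho$ maps $(a,b)$ to $(a,ab)$. Rational sets are given by finite automata. Finitely generated subgroups are rational.

**Theorem 1.** *Given $u\in F$ and a rational subset $L\subseteq F$, one can decide whether $\varphi(u)\in L$ for some $\varphi\in G$, in each of the following cases:*

* *(a) $G=\operatorname{Aut}F$;*
* *(b) $G$ is $R$, $R^{-1}$, $\Lambda R$ or $\Lambda R^{-1}$, for a given rational set $R\subseteq\Sigma^*$.*

Taking $u=a$ in (a) decides whether $L$ contains a primitive element. The monoid of invertible substitutions (positive automorphisms) is generated by $\alpha,\beta,\tau$ [WW]. So (b) covers all rational sets of invertible substitutions, and of their inverses.

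### Previous work

Part (a), and part (b) when $L$ is a subgroup, are the main results of Silva and Weil [SW, Theorems 2.2 and 5.2, Corollaries 2.3 and 5.6]. The only proofs I know are the two in their paper.

* The first, which they credit to Dahmani and Guirardel and to Ventura, reduces (a) to the decidability of equations with rational constraints in free groups [DGH]. The reduction is brief, but the work lies in that extension of Makanin's theorem. It does not address (b).
* The second is elementary and treats only subgroups. It follows the singularities, bridges and truncations of Stallings automata under $\Sigma^*$. To reach (a), it also needs the structure of primitive words, a special factorization of $\operatorname{Aut}F$, and a bound on the powers of $\alpha$.

Some special cases have other proofs. Clifford and Goldstein [CG] decide, in any rank, whether a finitely generated subgroup contains a primitive element. Lee [L] treats (a) when $L$ is the set of positive words.

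### What is new

Sections 2–4 prove all of Theorem 1 by a direct argument on words, whose key step is Lemma 3. Part (b) for arbitrary rational $L$ appears to be new. Section 5, which is not needed for Theorem 1, recovers the extensions in [SW] to several words and to subgroups. The partial results of [SW] in higher rank are not considered.

Apart from basic facts on finite automata, the proof of Theorem 1 uses two classical results.

* **Benois [B].** The reduced words representing a rational subset of $F$ form an effectively computable regular language.
* **Nielsen [N].** The kernel of the abelianization map $\operatorname{Aut}F\to GL_2(\mathbb Z)$ is $\Lambda$.

The set $\Sigma$, the goal of building an automaton over $\Sigma$, and the symmetry used for inverses come from [SW]. The notion of a splitting is borrowed from train track theory [BFH]. The automaton of Section 3 is a standard device for morphisms of free monoids; compare [GR]. Decompositions like Lemma 7 are well known; see for example [L].

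### Conventions

Elements of $F$ are reduced words. In particular, $\varphi(w)$ is always reduced, and $L$ is a regular language of reduced words. A dot, as in $x\cdot y$, denotes a product without cancellation. A word is *positive* if it lies in $\{a,b\}^*$, and *negative* if its inverse does. We assume $u\ne1$, since otherwise the problem is trivial.

## 2. Splitting into short pieces

Write a reduced word as

$$w=a^{k_0}b^{e_1}a^{k_1}\cdots b^{e_m}a^{k_m},\qquad e_i=\pm1,\quad k_i\in\mathbb Z,$$

and put $e_0=-1$ and $e_{m+1}=1$. Call the factors $a^{k_i}$, which may be empty, the *runs* of $w$. Substituting $ba$ for $b$ shows that $\alpha(w)$ is obtained by the replacements

$$k_i\longmapsto k_i+\tfrac12(e_i+e_{i+1}).\tag{1}$$

The result is reduced, because a run between $b$ and $b^{-1}$, in either order, is unchanged.

A *splitting* is a factorization $w=w_1\cdot\ldots\cdot w_n$ into nonempty words such that

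$$\varphi(w)=\varphi(w_1)\cdot\ldots\cdot\varphi(w_n)\quad\text{without cancellation, for every }\varphi\in\Sigma^*.$$

Splitting one piece of a splitting gives another splitting.

A factorization $x\cdot y$ into nonempty words is a *firm cut* if $x$ has a suffix $p$, and $y$ has a prefix $q$, such that:

* $pq$ is positive or negative;
* $p$ involves both generators, or $p=x$;
* $q$ involves both generators, or $q=y$.

**Lemma 2.** *Every firm cut is a splitting.*

*Proof.* It suffices to show that each element of $\Sigma$ takes firm cuts to firm cuts. This is clear for $\tau$ and $\rho$. For $\alpha$, we may assume that $pq$ is positive, by passing to $y^{-1}\cdot x^{-1}$ if necessary.

If $x$ is positive, so is $\alpha(x)$. Otherwise the longest positive suffix of $x$ involves both generators. Each run in this suffix is adjacent to a letter $b$, so by (1) its exponent does not decrease. Hence $\alpha(x)$ again has a positive suffix involving both generators.

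The same argument applies to the prefix of $y$. In particular, $\alpha(x)$ ends and $\alpha(y)$ starts with a positive letter. So there is no cancellation between them, and the cut is firm. ∎

A *defect* of $w$ is an occurrence of a two-letter factor other than

$$ab,\qquad ba,\qquad a^{-1}b^{-1},\qquad b^{-1}a^{-1}.$$

Let $d(w)$ be the number of defects. Call $w$ *short* if $|w|\le 3d(w)+3$.

**Lemma 3.** *For $w\neq1$ and $\sigma\in\Sigma$, one can compute a splitting of $\sigma(w)$ into short pieces having at most $d(w)$ defects in total.*

*Proof.* We first split $\sigma(w)$ into pieces with at most $d(w)$ defects in total. The maps $\tau$ and $\rho$ preserve $d$, so let $\sigma=\alpha$.

Call a run together with its adjacent letters $b^{\pm1}$ a *segment*. Each two-letter factor lies in exactly one segment. By (1), the only segments that change are the following and their inverses:

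$$ba^kb\longmapsto ba^{k+1}b,\qquad\qquad ba^k\longmapsto ba^{k+1}\quad\text{(at the end of the word)}.$$

If $k\le0$, the segment gains no defect. Its count goes from $|k|+1$ to $|k|$ in the first case, and from $|k|$ to $\max(|k|-1,0)$ in the second.

If $k\ge1$, the segment gains one defect $aa$. Remove it by cutting the new segment as

$$ba^k\cdot ab\qquad\text{or}\qquad ba^k\cdot a,$$

respectively, and treat inverse segments symmetrically. Each of these cuts is firm, with $p$ and $q$ inside its own segment. So it stays firm after the other cuts have been made.

Now we make the pieces short. A piece $s$ that is not short has at least $3(d(s)+1)$ two-letter factors, so three consecutive ones are not defects. Thus $s$ contains $abab$, $baba$, or the inverse of one of these. The cut in the middle of that factor is firm and creates no defect. Repeat until all pieces are short. By Lemma 2, the result is a splitting. ∎

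For example, $w=a^{-1}b^{-1}aba$ has one defect. Its image $\alpha(w)=a^{-2}b^{-1}aba^2$ has three, but splits as $a^{-1}\cdot w\cdot a$.

## 3. The automaton

Fix a homomorphism $h$ from the free monoid on $a^{\pm1},b^{\pm1}$ to a finite monoid $M$, such that membership of a word in the language $L$ depends only on its image under $h$. The transition monoid of an automaton for $L$ will do.

**Proposition 4.** *The language $X(u,L)=\{\varphi\in\Sigma^*:\varphi(u)\in L\}$ is effectively regular.*

*Proof.* Let $S$ consist of $u$ and all nonempty short words with at most $d(u)$ defects. This set is finite. For $\varphi\in\Sigma^*$, define the table

$$T_\varphi:S\to M,\qquad T_\varphi(s)=h(\varphi(s)).$$

For $s\in S$ and $\sigma\in\Sigma$, Lemma 3 gives a splitting $\sigma(s)=s_1\cdot\ldots\cdot s_n$ with all $s_j\in S$. Therefore, for every $\varphi\in\Sigma^*$,

$$T_{\varphi\sigma}(s)=T_\varphi(s_1)\cdots T_\varphi(s_n).$$

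These formulas define the transitions of a deterministic automaton over $\Sigma$ with the finite state set $M^S$. Started at $h|_S$, it is in state $T_\varphi$ after reading $\varphi$. Declare a table $T$ accepting if $T(u)\in h(L)$. ∎

## 4. Conjugation, and the proof of Theorem 1

**Lemma 5.** *For each $w\ne1$ there is $\gamma\in\{\alpha^{-1},\beta^{-1}\}$ with the following property: whenever $v\neq1$ and $w$ start with different letters, so do $\gamma(v)$ and $\gamma(w)$. In particular, if $w$ is cyclically reduced, then so is $\gamma(w)$.*

*Proof.* As in (1), no letter $b^{\pm1}$ cancels under these maps. So, with $k\in\mathbb Z$, we have:

| $v$ | $a^k$ | $a^kb\cdots$ | $a^kb^{-1}\cdots$ |
|---|---|---|---|
| $\alpha^{-1}(v)$ | $a^k$ | $a^kb\cdots$ | $a^{k+1}b^{-1}\cdots$ |
| $\beta^{-1}(v)$ | $a^k$ | $a^{k-1}b\cdots$ | $a^kb^{-1}\cdots$ |

If $\alpha^{-1}(v)$ starts with $a^{-1}$, $b$ or $b^{-1}$, then $v$ starts with $a^{-1}$, $b$ or $a^{-1}$, respectively. Thus $\gamma=\alpha^{-1}$ works unless $\alpha^{-1}(w)$ starts with $a$.

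If $\beta^{-1}(v)$ starts with $a$, $b$ or $b^{-1}$, then $v$ starts with $a$, $a$ or $b^{-1}$, respectively. Thus $\gamma=\beta^{-1}$ works unless $\beta^{-1}(w)$ starts with $a^{-1}$.

The two exceptions cannot both occur, since the exponents in each column differ by at most one. For the last assertion, take $v=w^{-1}$. ∎

A *variant* of $\varphi\in\Sigma^*$ is a word obtained by replacing some occurrences of $\alpha$ in $\varphi$ by $\beta=\tau\rho\alpha\tau\rho$. Since $\beta(x)=a\alpha(x)a^{-1}$, every variant lies in $\Lambda\varphi$. The words having a variant in a given regular language form a regular language: in its automaton, add an $\alpha$-edge parallel to each path labelled $\beta$.

**Proposition 6.** *The language $Y(u,L)=\{\varphi\in\Sigma^*:\text{some conjugate of }\varphi(u)\text{ lies in }L\}$ is effectively regular.*

*Proof.* Put $N=|M|^2$. We claim that $\varphi\in Y(u,L)$ if and only if $\varphi$ has a variant in

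$$\bigcup_{u',\,g}X(u',\,g^{-1}Lg),$$

where $u'$ ranges over the cyclically reduced conjugates of $u$, and $|g|<N$. The union is finite, so the claim and Proposition 4 give the result. The "if" direction is clear.

Conversely, let $g\cdot w\cdot g^{-1}\in L$, where $w$ is a cyclically reduced conjugate of $\varphi(u)$, and take $g$ as short as possible. If $|g|\ge N$, two prefixes $p$ of $g$ give the same pair $(h(p),h(p^{-1}))$. Deleting the part of $g$ between them does not change the $h$-image of the word $gwg^{-1}$. The new word is therefore in $L$, and in particular is reduced. This contradicts minimality, so $|g|<N$.

Write $\varphi=\sigma_1\cdots\sigma_n$. Apply $\sigma_1^{-1},\dots,\sigma_n^{-1}$ to $w$ in turn, using $\beta^{-1}$ instead of $\alpha^{-1}$ when necessary to keep the word cyclically reduced (Lemma 5). This gives a variant $\mu$ of $\varphi$ such that $u'=\mu^{-1}(w)$ is a cyclically reduced conjugate of $u$. Finally, $\mu(u')=w\in g^{-1}Lg$. ∎

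Let $\Psi$ be the group of the four sign changes $(a,b)\mapsto(a^{\pm1},b^{\pm1})$.

**Lemma 7.** $\operatorname{Aut}F=\Lambda\,\Psi\,\Sigma^*\,\Psi$.

*Proof.* By Nielsen's theorem, it suffices to factor a matrix $\begin{pmatrix}p&q\\ r&s\end{pmatrix}\in GL_2(\mathbb Z)$. The integers $ps$ and $qr$ differ by one, so they do not have opposite signs. Changing signs of rows and columns therefore makes all entries nonnegative.

Now subtract one column from the other for as long as the entries stay nonnegative. The sum of the entries decreases, so this stops. After swapping the columns if necessary, we then have $p>q$ and $s>r$. Hence $ps-qr\ge q+r+1$, which forces the identity matrix. So the nonnegative matrix is a product of the matrices of $\alpha$ and $\tau$. ∎

**Proof of Theorem 1.** (a) By Lemma 7, the orbit of $u$ meets $L$ if and only if one of the sixteen regular languages $Y(\psi(u),\psi'(L))$, with $\psi,\psi'\in\Psi$, is nonempty.

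(b) For $G=R$ or $G=\Lambda R$, test whether $R$ meets $X(u,L)$ or $Y(u,L)$, respectively.

For the inverses, let $\theta:(a,b)\mapsto(a^{-1},b)$. Then

$$\alpha^{-1}=\theta\alpha\theta,\qquad\tau^{-1}=\theta\rho\theta,\qquad\rho^{-1}=\theta\tau\theta.$$

So $\varphi^{-1}=\theta\varphi^\dagger\theta$, where $\varphi^\dagger$ is the word $\varphi$ reversed, with $\tau$ and $\rho$ exchanged. Hence

$$\varphi^{-1}(u)\in L\iff\varphi^\dagger(\theta(u))\in\theta(L),\tag{2}$$

and likewise up to conjugacy. Since $R^\dagger$ is regular, this reduces the last two cases to the first two. ∎

## 5. Complement: several words, and subgroups

Separate conditions of the types in Propositions 4 and 6 can be combined by intersecting regular languages. This gives [SW, Theorems 2.6(2) and 5.2(4)]. Only a conjugator shared by several words needs a further argument.

**Proposition 8.** *Given $u_1,\dots,u_k\in F$ and rational sets $L_1,\dots,L_k\subseteq F$, call an automorphism $\chi$ a solution if $\chi(u_i)\in L_i$ for all $i$. The set of $\varphi\in\Sigma^*$ such that $\Lambda\varphi$ contains a solution is effectively regular.*

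*Proof.* We may assume that all $u_i\ne1$. Choose one homomorphism $h$ to a finite monoid $M$ that recognizes all the $L_i$, and put $N=|M|^2$. As before, it suffices to compute a finite set $D\subseteq F$ with the following property: if $\Lambda\varphi$ contains a solution, then it contains one of the form

$$x\mapsto g\,\mu(f^{-1}xf)\,g^{-1},\qquad f\in D,\quad |g|<N,\quad \mu\text{ a variant of }\varphi.\tag{3}$$

If the $u_i$ are powers of a single element $u$, the proof of Proposition 6 applies, because $(g\cdot w\cdot g^{-1})^n=g\cdot w^n\cdot g^{-1}$ for cyclically reduced $w$ and $n\neq0$. Assume they are not.

For $s=p\cdot v\cdot p^{-1}$ with $v\ne1$ cyclically reduced, put $s^\infty=pvvv\cdots$. This infinite word starts with the same letter as $s$, and its longest common prefix with $(s^{-1})^\infty$ is $p$. If $s$ is not a proper power, then $s^\infty$ determines $s$, since $p$ and $v$ are its shortest preperiod and period. Also, $(f^{-1}sf)^\infty$ is the reduced form of $f^{-1}s^\infty$. Consequently:

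> (∗) If $f\ne1$, and $f^{-1}sf$ and $f^{-1}$ start with different letters, then $f$ is a prefix of $s^\infty$.

Let $E_0$ be the set of roots of the $u_i^{\pm1}$: these are the elements that are not proper powers and have some $u_i$ as a power. Put

$$E=\{r^Nsr^{-N}:r,s\in E_0\}\supseteq E_0.$$

Let $D$ be the set of words that are prefixes of $s^\infty$ for two distinct $s\in E$. It is finite and computable.

Call a finite set of nontrivial words *spread* if, for each letter, at least two of its elements do not start with that letter. A spread set has at least three elements.

*Step 1: pumping.* Take a solution $\chi\in\Lambda\varphi$ minimizing $\sum_i|\chi(u_i)|$. Write $\chi(u_i)=g\cdot w_i\cdot g^{-1}$, with the common word $g$ as long as possible. The deletion argument of Proposition 6 gives $|g|<N$. Put $\chi'(x)=g^{-1}\chi(x)g$. We claim that $\chi'(E)$ is spread.

By maximality of $g$, the elements of $\chi'(E_0)$ do not all start with the same letter. So if the claim fails, there is a letter $c$ that starts every element of $\chi'(E)$ except exactly one, and this exception $r$ lies in $\chi'(E_0)$. Since $r^{-1}$ starts with $c$, the word $r$ is cyclically reduced.

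For $s\in\chi'(E_0)\setminus\{r^{\pm1}\}$, both words $r^Ns^{\pm1}r^{-N}$ start with $c$. By (∗), $r^{-N}$ is a common prefix of $s^\infty$ and $(s^{-1})^\infty$. Hence each $w_i$ that is not a power of $r$ has the form $r^{-N}\cdot z_i\cdot r^N$. There is at least one such $w_i$.

Choose $0\le j<j'\le N$ with $h(r^j)=h(r^{j'})$ and $h(r^{-j})=h(r^{-j'})$. Replacing each $w_i$ by $r^{j'-j}w_ir^{j-j'}$ preserves every $h(w_i)$ and lowers the total length. This gives a shorter solution in $\Lambda\varphi$, a contradiction.

*Step 2: pulling back.* If $W$ is spread, then so is $\alpha^{-1}(W)$ or $\beta^{-1}(W)$. Otherwise there are subsets $W_1,W_2\subseteq W$, each omitting at most one element, such that $\alpha^{-1}(W_1)$ and $\beta^{-1}(W_2)$ each have a common first letter. Since $|W|\ge3$, there is $w\in W_1\cap W_2$. Lemma 5, applied to $w$, shows that $W_1$ or $W_2$ has a common first letter, a contradiction.

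As in Proposition 6, we therefore get a variant $\mu$ of $\varphi$ such that $\mu^{-1}\chi'(E)$ is spread. The automorphism $\mu^{-1}\chi'$ is inner, say $x\mapsto f^{-1}xf$. By (∗), $f\in D$. Thus $\chi$ has the form (3). ∎

**Corollary 9.** *Theorem 1 also holds for finite systems $\varphi(u_1)\in L_1,\dots,\varphi(u_k)\in L_k$. Moreover, for $G$ as in (b) and finitely generated $H,K\le F$, one can decide whether some $\varphi\in G$ satisfies $K\subseteq\varphi(H)$, and whether some $\varphi\in G$ satisfies $K=\varphi(H)$.*

*Proof.* For systems, repeat the proof of Theorem 1 with $\bigcap_iX(u_i,L_i)$ in place of $X$, and the language of Proposition 8 in place of $Y$.

Apply this and (2) to the generators of $H$ and of $K$. Each of the conditions $\varphi(H)\subseteq K$ and $\varphi^{-1}(K)\subseteq H$, either exactly or up to conjugacy, then defines an effectively regular set of words $\varphi\in\Sigma^*$. The same holds with $H$ and $K$ exchanged. This settles inclusion.

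Equality is the conjunction of the two inclusions. This remains true up to conjugacy, because a finitely generated $K\le F$ cannot properly contain a conjugate $K'$ of itself. Indeed, such $K$ and $K'$ have the same image in every finite quotient of $F$, and every finitely generated subgroup of $F$ is an intersection of subgroups of finite index [H]. ∎

## References

[B] M. Benois, *Parties rationnelles du groupe libre*, C. R. Acad. Sci. Paris Sér. A 269 (1969), 1188–1190.

[BFH] M. Bestvina, M. Feighn and M. Handel, *The Tits alternative for Out$(F_n)$ I*, Ann. of Math. 151 (2000), 517–623.

[CG] A. Clifford and R. Z. Goldstein, *Subgroups of free groups and primitive elements*, J. Group Theory 13 (2010), 601–611.

[DGH] V. Diekert, C. Gutiérrez and C. Hagenah, *The existential theory of equations with rational constraints in free groups is PSPACE-complete*, Inform. and Comput. 202 (2005), 105–140.

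[GR] S. Ginsburg and G. Rozenberg, *TOL schemes and control sets*, Information and Control 27 (1975), 109–125.

[H] M. Hall, Jr., *Coset representations in free groups*, Trans. Amer. Math. Soc. 67 (1949), 421–432.

[L] D. Lee, *On several problems about automorphisms of the free group of rank two*, arXiv:0802.0584.

[N] J. Nielsen, *Die Isomorphismen der allgemeinen, unendlichen Gruppe mit zwei Erzeugenden*, Math. Ann. 78 (1917), 385–397.

[SW] P. V. Silva and P. Weil, *Automorphic orbits in free groups: words versus subgroups*, arXiv:0809.4386. Numbering refers to the version of 31 March 2010.

[WW] Z.-X. Wen and Z.-Y. Wen, *Local isomorphisms of invertible substitutions*, C. R. Acad. Sci. Paris Sér. I 318 (1994), 299–304.
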